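# How much overlap localized bosons need in order to condense

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the permanent of $N$ non-orthogonal bosonic orbitals, with no assumption on their phases, positions or linear independence. Dell'Anna and Fabrizio argued from a saddle point that condensation begins when the largest eigenvalue $\lambda$ of the overlap matrix exceeds 2. We prove this criterion up to a correction $\sigma$, essentially the sum of the squared overlaps of one orbital with all the others. For $\lambda<2-\sigma$, and in particular whenever $\lambda<3/2$, the permanent is the unique gapped ground state of an explicit Hamiltonian. All its reduced density matrices are then bounded independently of $N$, and its correlations decay exponentially if the orbitals are localized. For $\lambda>2+\sigma$, under either of two spectral conditions, a single mode holds at least of order $1/\sigma$ bosons. For overlaps of order $1/N$ with arbitrary phases, the threshold for macroscopic condensation is exactly $\lambda=2$. We apply the method to a crystal in the lowest Landau level and to the hexagon permanent on the kagome lattice.

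## I. Introduction

Placing one boson in each of a set of localized orbitals is the simplest way to write a trial state for a Bose insulator. Such permanents have been used for quantum crystals [1], for disordered Bose–Hubbard models [2] and for featureless Mott insulators [3,4]. Bosonic orbitals need not be orthogonal, and when they overlap enough the state can condense.

Dell'Anna and Fabrizio [2] proposed that the overlap matrix $\Omega$ decides whether this happens. They wrote the norm of the state as a classical integral and linearized its saddle point. A coherent cluster then appears when an eigenvalue of $\Omega$ exceeds 2. The approximation is uncontrolled, and the integral does not converge when $\Omega$ has an eigenvalue below 1.

Rigorous work has concentrated on non-negative overlaps, for which the norm is the partition function of random lattice permutations. Taggi [5] proved long-range order for nearest-neighbour weights in three or more dimensions. Klippel, Taggi and Wu [6] extended this to reflection positive weights of any range. For translation invariant non-negative weights they also excluded order when the normalized diagonal weight exceeds $1/2$, and showed that $1/2$ is optimal. In our language their condition is $\lambda<2$.

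Orbitals with nodes, or in a magnetic field, have a sign problem. We know of two ways around it. One replaces the overlaps by their absolute values, as in diagonal dominance [7], and so discards all interference. The other uses the log-concavity of the classical integrand, which Barvinok [8] proved when the eigenvalues of $\Omega$ lie within a factor 2 of each other. This excludes nearly dependent orbitals.

In this paper we prove the criterion for arbitrary complex orbitals, on both sides of the threshold, up to an error of second order in the overlaps. Below the threshold our condition contains both of the regimes just described. It also gives a spectral gap, and it excludes the condensation of pairs and larger groups.

We use a parent Hamiltonian made of projectors and estimate its square through pairs of terms. This strategy goes back to Garland [9] and Knabe [10]. It has recently given spectral criteria for Ising models with signed couplings [11], and a related use of Gram operators appears for quantum Hall states in Ref. [12]. The test vectors of Sec. IV C appear in work on permanental dominance [13], together with a spectral bound related to our Eq. (9). Our contribution is an exact two-orbital identity that turns the Hamiltonian into the quadratic form $2-\Omega$, and the two-sided criterion that follows from it.

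The criterion is stated in Sec. II. The Hamiltonian is introduced in Sec. III, and the proofs are in Sec. IV. Section V treats the kagome permanent, which lies exactly at $\lambda=2$, and Sec. VI concludes.

## II. Overlap matrix criterion

Let $\psi_1,\dots,\psi_N$ be normalized orbitals on a finite set of sites $i$, and put

$$
a_\alpha^\dagger=\sum_i\psi_{\alpha i}\,b_i^\dagger,\qquad 
|\Psi\rangle=\prod_{\alpha=1}^N a_\alpha^\dagger|0\rangle . \tag{1}
$$

For orbitals in the continuum, $i$ labels an orthonormal basis of their span. Regarding $\psi$ as a rectangular matrix, we define as in Ref. [2]

$$
\Omega=\psi\psi^\dagger,\qquad \mathsf O=\psi^\dagger\psi ,\qquad [a_\alpha,a_\beta^\dagger]=\Omega_{\beta\alpha}.
$$

We write $\lambda$ and $\lambda_{\min}$ for the extreme eigenvalues of $\Omega$. We set $\kappa_{\alpha\beta}=|\Omega_{\alpha\beta}|$ and call $\lambda_+\ge\lambda$ the largest eigenvalue of the matrix $\kappa$. We assume that no two orbitals are proportional. This is automatic for $\lambda<2$, since $\lambda\ge1+\kappa_{\alpha\beta}$ for $\alpha\ne\beta$.

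The size of the individual overlaps is measured by

$$
s=\max_\alpha\sum_{\beta\ne\alpha}\kappa_{\alpha\beta}^2,\qquad
\sigma=\max_\alpha\sum_{\beta\ne\alpha}\kappa_{\alpha\beta}^2\max(1,2\kappa_{\alpha\beta}). \tag{2}
$$

Thus $s\le\sigma\le2s$, and $\sigma=s$ if no overlap between distinct orbitals exceeds $1/2$. The distance from the threshold is

$$
g=2-\min\{\lambda+\sigma,\ \lambda_+\}. \tag{3}
$$

For non-negative overlaps $g=2-\lambda$. In general, the diagonal of the inequality $\Omega^2\le\lambda\Omega$ gives $s\le\lambda-1$. If $\lambda\le3/2$, no overlap between distinct orbitals exceeds $1/2$, and therefore

$$
g\ge3-2\lambda\qquad(\lambda\le 3/2). \tag{4}
$$

### A. Density matrix and overlap condition

Let $\Psi_\alpha$ be the product (1) with orbital $\alpha$ omitted. Since $b_j\Psi=\sum_\beta\psi_{\beta j}\Psi_\beta$, the density matrix $C_{ij}=\langle b_i^\dagger b_j\rangle$ is

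$$
C=\psi^\dagger G\,\psi,\qquad 
G_{\alpha\beta}=\frac{\langle\Psi_\alpha|\Psi_\beta\rangle}{\langle\Psi|\Psi\rangle}. \tag{5}
$$

Its norm $\|C\|$ is the largest occupation of any mode. We denote by $C^{(k)}$ the $k$-body density matrix, with entries $\langle b_{i_1}^\dagger\cdots b_{i_k}^\dagger b_{j_k}\cdots b_{j_1}\rangle$.

**Theorem 1 (below the threshold).** *Suppose that $g>0$.*

*(a) For every $k\ge1$,*

$$
\|G\|\le\frac1g,\qquad C\le\frac{\mathsf O}{g},\qquad \|C^{(k)}\|\le (k!)^2\Big(\frac\lambda g\Big)^k . \tag{6}
$$

*(b) Assign a centre to each orbital, and let $d$ be a metric on the sites and centres. Suppose that $\mu>0$ satisfies*

$$
\varepsilon:=\max_\alpha\sum_{\beta}\kappa_{\alpha\beta}\big[\cosh\big(\mu\,d(\alpha,\beta)\big)-1\big]<g, \tag{7}
$$

*and let $M=\sup_i\sum_\alpha|\psi_{\alpha i}|e^{\mu d(i,\alpha)}$. Then*

$$
|G_{\alpha\beta}|\le\frac{e^{-\mu d(\alpha,\beta)}}{g-\varepsilon},\qquad
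|C_{ij}|\le\frac{M^2e^{-\mu d(i,j)}}{g-\varepsilon}. \tag{8}
$$

For exponentially localized orbitals of bounded density, $\varepsilon=O(\mu^2)$ uniformly in $N$. The correlation length is then $O(g^{-1/2})$.

To state the converse, let $n_\alpha=a_\alpha^\dagger a_\alpha$. In the state $\Psi$ we always have $n_\alpha\ge1$. Let $q_\alpha$ be the probability that $n_\alpha\ge2$.

**Theorem 2 (above the threshold).** *Suppose that $\lambda>2+\sigma$. Let $y$ be a normalized eigenvector of $\Omega$ with eigenvalue $\lambda$, and put $A=N\max_\alpha|y_\alpha|^2$. Then*

$$
\sum_\alpha|y_\alpha|^2q_\alpha\ \ge\ \rho:=1-\frac{2+\sigma}{\lambda}, \tag{9}
$$

$$
\|G\|\ge\frac{\rho}{2s},\qquad
\|C\|\ge\frac1s\max\Big\{\frac{\lambda_{\min}\,\rho}{2},\ \frac{\rho^2}{A^2}\Big\}. \tag{10}
$$

Hence one mode holds at least of order $1/s$ bosons if $\Omega$ is bounded away from singularity, or if its top eigenvector is extended. Below the threshold, Eq. (22) gives instead $q_\alpha\le2s/g$. For small $s$, multiple occupancy therefore rises from $O(s)$ to order one as $\lambda$ crosses 2.

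**Corollary.** *Suppose that $\kappa_{\alpha\beta}\le c/N$ for all $\alpha\ne\beta$, with arbitrary phases. Let $\epsilon>0$ and $N\ge\max(2c,\,2c^2/\epsilon)$. Then*

$$
\|C\|\le\frac4\epsilon\ \ \text{ if }\lambda\le2-\epsilon,\qquad\quad
\|C\|\ge\frac{\epsilon^2}{4(2+\epsilon)^2c^6}\,N\ \ \text{ if }\lambda\ge2+\epsilon .
$$

*Proof.* Here $\sigma=s\le c^2/N\le\epsilon/2$. In the first case $g\ge\epsilon/2$, and we apply (6). In the second case $\rho\ge\epsilon/[2(2+\epsilon)]$. The eigenvalue equation and the Cauchy–Schwarz inequality give $(\lambda-1)^2|y_\alpha|^2\le s$. Thus $A\le c^2$, and we apply (10). ∎

The family $\Omega_{\alpha\beta}=c/N$ for $\alpha\ne\beta$ has $\lambda\to1+c$, so both cases occur. Since $\|C\|\le N$, it also shows that the power $1/s$ in (10) cannot be improved.

### B. An example: the bosonic crystal

The Gaussian crystal of Ref. [2] has positive overlaps. Theorem 1 therefore applies whenever its lattice sum $\sum_{\mathsf R}\Omega_{\mathsf R}$ is below 2.

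The phases matter once we add a magnetic field. Take coherent states of the lowest Landau level, with magnetic length $\ell$, centred at $\mathsf R=\sqrt{2\pi}\,\ell\,(m,n)$ with $m,n$ integers. This is a square crystal with one boson per flux quantum. The overlaps are $\exp\big(-|\mathsf R-\mathsf R'|^2/4\ell^2+i\,\mathsf R\times\mathsf R'/2\ell^2\big)$.

After multiplying each orbital by $(-1)^{mn}$, the overlap at separation $(m,n)$ becomes $(-1)^{mn}t^{m^2+n^2}$, where $t=e^{-\pi/2}$. In its Fourier transform, the terms with $|m|,|n|\le1$ sum to

$$
2-(1-2t\cos k_1)(1-2t\cos k_2).
$$

With $\theta(t)=\sum_mt^{m^2}$, the remaining terms contribute at most $\theta(t)^2-(1+2t)^2<0.0106$ in modulus. For any finite set of occupied centres it follows that

$$
\lambda\le2-(1-2t)^2+0.0106<1.6693,\qquad \sigma\le\theta(t^2)^2-1<0.1804 .
$$

Hence $g>0.15$. The crystal has no condensate and has exponentially decaying correlations, for every arrangement of vacancies.

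Neither earlier condition covers this state. For large perfect samples $\lambda_+$ tends to $\theta(t)^2>2.01$. The value of the transform at $k_1=k_2=\pi$ shows that $\lambda_{\min}<0.01$.

## III. The model

Let $P_\alpha$ be the projector onto $n_\alpha=0$. We consider the Hamiltonian

$$
H=\sum_{\alpha=1}^NP_\alpha , \tag{11}
$$

which charges one unit of energy for each empty orbital. It conserves the particle number, and $P_\alpha$ acts only on the support of $\psi_\alpha$. Its terms do not commute when the orbitals overlap.

**Theorem 3.** *The operator $H$ has no zero-energy state with fewer than $N$ particles, and $\Psi$ is its only zero-energy state with $N$ particles. If $g>0$, every nonzero eigenvalue of $H$ is at least $g$.*

In particular, for $g>0$ both the neutral gap and the charge gap $E_{N+1}+E_{N-1}-2E_N$ are at least $g$.

The first assertion is algebraic. Regard a state $\Phi$ as a polynomial in the $b_i^\dagger$. Choosing a basis of modes that contains $\psi_\alpha$, we see that $P_\alpha\Phi=0$ exactly when $a_\alpha^\dagger$ divides $\Phi$. Non-proportional linear forms are coprime. Thus $H\Phi=0$ exactly when $\prod_\alpha a_\alpha^\dagger$ divides $\Phi$, which proves the assertion. The gap is proved in the next section.

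## IV. The method

Fix the particle number. We work with families $\xi=(\xi_1,\dots,\xi_N)$ of states satisfying $P_\alpha\xi_\alpha=\xi_\alpha$, with norm $\|\xi\|^2=\sum_\alpha\|\xi_\alpha\|^2$. The component $\xi_\alpha$ has a hole in orbital $\alpha$. Filling that hole gives

$$
\eta_\alpha=a_\alpha^\dagger\xi_\alpha,\qquad\|\eta_\alpha\|=\|\xi_\alpha\| .
$$

For $\alpha\ne\beta$, let $P_{\alpha\beta}$ project onto the states with no boson in the plane spanned by $\psi_\alpha$ and $\psi_\beta$. Define

$$
(D\Phi)_\alpha=P_\alpha\Phi,\qquad (E\xi)_{\alpha\beta}=P_{\alpha\beta}(\xi_\alpha-\xi_\beta)\quad(\alpha<\beta),
$$

$$
\mathcal L=DD^\dagger+E^\dagger E .
$$

Then $D^\dagger\xi=\sum_\alpha\xi_\alpha$ and $H=D^\dagger D$. Since $P_{\alpha\beta}P_\alpha=P_{\alpha\beta}$, we also have $ED=0$, so that

$$
\mathcal LD=DH . \tag{12}
$$

Let $e_{\alpha\beta}$ be the unit vector in the plane of $\psi_\alpha,\psi_\beta$ that is orthogonal to $\psi_\alpha$, with the phase fixed in the Appendix. Since $\xi_\alpha$ has no boson in $\psi_\alpha$, we can expand

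$$
\xi_\alpha=\sum_{k\ge0}|k;e_{\alpha\beta}\rangle\otimes u_k^{\alpha\beta},\qquad 
X_k^{\alpha\beta}=\langle u_k^{\alpha\beta}|u_k^{\beta\alpha}\rangle .
$$

Here $|k;e\rangle$ is the normalized state of $k$ bosons in mode $e$, and $u_k^{\alpha\beta}$ is a state of the modes orthogonal to the plane. In the Appendix we derive the two identities

$$
\langle\xi_\alpha|\xi_\beta\rangle=\sum_{k\ge0}(-\Omega_{\alpha\beta})^kX_k^{\alpha\beta}, \tag{13}
$$

$$
\langle\xi_\alpha|\xi_\beta\rangle=-\Omega_{\alpha\beta}\langle\eta_\alpha|\eta_\beta\rangle+(1+\kappa_{\alpha\beta}^2)X_0^{\alpha\beta}+R_{\alpha\beta}, \tag{14}
$$

where

$$
|R_{\alpha\beta}|\le\kappa_{\alpha\beta}^2\max(1,2\kappa_{\alpha\beta})\,\|\xi_\alpha\|\,\|\xi_\beta\| .
$$

In (14), the term of first order in the overlap involves a vector $\eta_\alpha$ that does not depend on $\beta$. This lets us sum over pairs without losing the phases. Adding the diagonal terms and using $2\|\xi_\alpha\|\|\xi_\beta\|\le\|\xi_\alpha\|^2+\|\xi_\beta\|^2$, we obtain

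$$
\|D^\dagger\xi\|^2=\sum_{\alpha,\beta}(2-\Omega)_{\alpha\beta}\langle\eta_\alpha|\eta_\beta\rangle+\sum_{\alpha\ne\beta}(1+\kappa_{\alpha\beta}^2)X_0^{\alpha\beta}+R,
\qquad |R|\le\sigma\|\xi\|^2. \tag{15}
$$

### A. The gap

By definition,

$$
\|E\xi\|^2=\sum_{\alpha\ne\beta}\big(\|u_0^{\alpha\beta}\|^2-X_0^{\alpha\beta}\big). \tag{16}
$$

Add this to (15). The $k=0$ terms of each unordered pair combine into

$$
\|u_0^{\alpha\beta}\|^2+\|u_0^{\beta\alpha}\|^2+2\kappa_{\alpha\beta}^2\,\mathrm{Re}\,X_0^{\alpha\beta}\ge0 .
$$

The first sum in (15) is at least $(2-\lambda)\|\xi\|^2$. Therefore $\mathcal L\ge2-\lambda-\sigma$.

Alternatively, (13) and (16) give

$$
\langle\xi|\mathcal L|\xi\rangle=\|\xi\|^2+\sum_{\alpha\ne\beta}\Big[\|u_0^{\alpha\beta}\|^2+\sum_{k\ge1}(-\Omega_{\alpha\beta})^kX_k^{\alpha\beta}\Big]. \tag{17}
$$

The off-diagonal blocks of $\mathcal L$ come only from the last sum, so

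$$
\|\mathcal L_{\alpha\beta}\|\le\kappa_{\alpha\beta}\qquad(\alpha\ne\beta). \tag{18}
$$

Equation (17) then gives $\mathcal L\ge2-\lambda_+$. Combining the two bounds,

$$
\mathcal L\ge g . \tag{19}
$$

If $\Phi$ is an eigenvector of $H$ with nonzero eigenvalue, then $D\Phi\ne0$. By (12), $D\Phi$ is an eigenvector of $\mathcal L$ with the same eigenvalue. This completes the proof of Theorem 3. ∎

### B. Below the threshold

We first recall the inequality of Marcus [14], which here reads

$$
\|\Psi\|^2=\|\Psi_\alpha\|^2+\|a_\alpha\Psi_\alpha\|^2\ge\|\Psi_\alpha\|^2 .
$$

For a set $S$ of orbitals, let $\Psi_S$ be the product (1) with those orbitals omitted. We claim that, for arbitrary coefficients $x_S$,

$$
\Big\|\sum_{|S|=k}x_S\Psi_S\Big\|^2\le\frac{k!}{g^k}\,\|\Psi\|^2\sum_{|S|=k}|x_S|^2 . \tag{20}
$$

We use induction on $k$, the case $k=0$ being trivial. Deleting an orbital cannot increase $\lambda$, $\lambda_+$ or $\sigma$, so the induction hypothesis is available for $\Psi_\alpha$ with the same $g$.

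The state $\Phi=\sum_Sx_S\Psi_S$ has fewer than $N$ particles, and $P_\alpha\Psi_S=0$ unless $\alpha\in S$. Theorem 3 and the induction hypothesis give

$$
g\|\Phi\|^2\le\sum_\alpha\|P_\alpha\Phi\|^2\le\sum_\alpha\Big\|\sum_{S\ni\alpha}x_S\Psi_S\Big\|^2
\le\frac{(k-1)!}{g^{k-1}}\sum_\alpha\|\Psi_\alpha\|^2\sum_{S\ni\alpha}|x_S|^2 .
$$

Each $S$ is counted $k$ times, and the Marcus inequality yields (20).

The case $k=1$ says that $\|G\|\le1/g$, and (5) then gives $C\le\mathsf O/g$. For general $k$, let $F$ be a normalized symmetric tensor and put $x=\psi^{\otimes k}F$. Then

$$
\sum_{j_1,\dots,j_k}F_{j_1\dots j_k}b_{j_1}\cdots b_{j_k}\Psi=k!\sum_{|S|=k}x_S\Psi_S,\qquad k!\sum_{|S|=k}|x_S|^2\le\lambda^k .
$$

Inserting this in (20) gives the last bound in (6).

For part (b), note that $H$ is invertible on $(N-1)$-particle states. There (12) implies $D^\dagger\mathcal L^{-1}D=D^\dagger DH^{-1}=1$. The family $D\Psi_\beta$ has the single nonzero component $P_\beta\Psi_\beta$, so

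$$
G_{\alpha\beta}=\frac{\langle P_\alpha\Psi_\alpha|(\mathcal L^{-1})_{\alpha\beta}|P_\beta\Psi_\beta\rangle}{\|\Psi\|^2},\qquad 
|G_{\alpha\beta}|\le\|(\mathcal L^{-1})_{\alpha\beta}\| . \tag{21}
$$

This is an analogue of the Helffer–Sjöstrand representation [15], and we estimate it by the Combes–Thomas argument [16].

Fix $\beta$, and let $W$ multiply component $\alpha$ by $e^{f_\alpha}$, where $f_\alpha=\mu\,d(\alpha,\beta)$. The Hermitian part of $W\mathcal LW^{-1}$ has blocks $\mathcal L_{\alpha\alpha'}\cosh(f_\alpha-f_{\alpha'})$. By (18), the triangle inequality and the Schur test, it differs from $\mathcal L$ by at most $\varepsilon$ in norm. Hence $\|W\mathcal L^{-1}W^{-1}\|\le(g-\varepsilon)^{-1}$.

Taking the $(\alpha,\beta)$ block and using (21) gives the first bound in (8). The second follows from (5) and the triangle inequality. This proves Theorem 1. ∎

### C. Above the threshold

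We now use (15) in the opposite direction, exploiting that its left side is non-negative. Rescale $\Psi$ and all $\Psi_\alpha$ by a common factor so that $\|\Psi\|=1$, and choose

$$
\xi_\alpha=y_\alpha P_\alpha\Psi_\alpha .
$$

For $\beta\ne\alpha$ the state $\Psi_\alpha$ contains the factor $a_\beta^\dagger$. Thus $P_{\alpha\beta}\xi_\alpha=0$, and all $X_0^{\alpha\beta}$ vanish.

Let $\Pi_\alpha$ project onto $n_\alpha=1$. Since $a_\alpha^\dagger P_\alpha=\Pi_\alpha a_\alpha^\dagger$, we have

$$
\eta_\alpha=y_\alpha\Pi_\alpha\Psi,\qquad \|\xi\|^2=p:=\sum_\alpha|y_\alpha|^2(1-q_\alpha).
$$

Because $\Omega\ge\lambda\,yy^\dagger$,

$$
\sum_{\alpha,\beta}\Omega_{\alpha\beta}\langle\eta_\alpha|\eta_\beta\rangle\ge\lambda\Big\|\sum_\alpha|y_\alpha|^2\,\Pi_\alpha\Psi\Big\|^2\ge\lambda p^2 .
$$

The last step keeps only the component along $\Psi$. Equation (15) now gives $0\le(2+\sigma)p-\lambda p^2$, which is (9).

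It remains to relate multiple occupancy to the density matrix. We do this in two ways.

First, the commutation relations give

$$
n_\alpha\Psi_\alpha=a_\alpha\Psi-\Psi_\alpha=\sum_{\beta\ne\alpha}\Omega_{\beta\alpha}\Psi_\beta .
$$

The squared norm of the right side is at most $s\|G\|$. Let $w_k$ be the probability that $n_\alpha=k+1$ in $\Psi=a_\alpha^\dagger\Psi_\alpha$. The squared norm of the left side is $\sum_kk^2w_k/(k+1)\ge q_\alpha/2$. Therefore, for any orbitals,

$$
q_\alpha\le2s\|G\| . \tag{22}
$$

Together with (9), this gives $\|G\|\ge\rho/2s$. Moreover, by (5),

$$
\|C\|=\|G^{1/2}\,\Omega\,G^{1/2}\|\ge\lambda_{\min}\|G\| .
$$

Second, we have $q_\alpha\le\langle n_\alpha\rangle-1$, $\sum_\alpha\langle n_\alpha\rangle=\mathrm{Tr}\,C\mathsf O$ and $\mathrm{Tr}\,C=N$. The matrix $C$ is supported on the range of $\mathsf O$. On that range, the trace of $(\mathsf O-1)^2$ is at most $\mathrm{Tr}(\Omega-1)^2\le Ns$. The Cauchy–Schwarz inequality gives

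$$
\sum_\alpha q_\alpha\le\mathrm{Tr}\,C(\mathsf O-1)\le\sqrt{N\,\mathrm{Tr}\,C(\mathsf O-1)^2}\le N\sqrt{s\|C\|} .
$$

By (9) the left side is at least $N\rho/A$, so $\|C\|\ge\rho^2/(A^2s)$. This proves Theorem 2. ∎

### D. Comparison with earlier conditions

The absolute-value condition $\lambda_+<2$ is contained in (3). So is the log-concave regime $\lambda\le2\lambda_{\min}$ of Ref. [8]. Indeed, the diagonal of $(\lambda-\Omega)(\Omega-\lambda_{\min})\ge0$ gives $s\le(\lambda-1)(1-\lambda_{\min})$. In that regime $\lambda<2$, and therefore

$$
g\ge2-\lambda-2s\ge(2-\lambda)^2>0 .
$$

The gain over absolute values can be arbitrarily large. Take nearest-neighbour overlaps of modulus $\kappa=1/(3\sqrt d)$ on the $d$-dimensional cubic lattice, with flux $\pi$ through every plaquette. The hopping operators in different directions anticommute, so $\|\Omega-1\|\le2\kappa\sqrt d=2/3$. In particular $\Omega$ is positive and is a legitimate overlap matrix. Since $\sigma\le2/9$, we get $g\ge1/9$ in every dimension. For large samples, on the other hand, $\lambda_+\to1+2\sqrt d/3$.

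The constant $3/2$ in (4) is optimal for the positivity of $\mathcal L$. Three coplanar orbitals at $120^\circ$ have $\lambda=3/2$. For one particle in their plane, $E=0$ and the space of families has dimension 3, while $D$ has rank 2. Thus $\mathcal L$ has a zero mode. This marks a limit of the method and does not imply condensation.

## V. A marginal case: the kagome permanent

Kimchi et al. [4] placed one boson in the uniform orbital of each hexagon of the kagome lattice. Their simulations indicate a featureless insulator, and they left open the construction of a local parent Hamiltonian. Equation (11) provides one, each term acting on six sites. It does the same for their honeycomb state.

The kagome hexagons form a triangular lattice with nearest-neighbour overlap $\kappa=1/6$. In the thermodynamic limit $\lambda=2$, so (3) just fails to give a uniform gap. A finer use of (17) does give one.

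**Proposition.** *For any finite set of kagome hexagons, the conclusions of Theorems 1 and 3 hold with $g$ replaced by $5/294$.*

*Proof.* The proofs of those theorems use $g$ only through (19), applied to the set of orbitals and to its subsets. It therefore suffices to prove $\mathcal L\ge5/294$.

Let $\Pi_{\alpha\beta}$ project onto the states with exactly one boson in mode $e_{\alpha\beta}$. In (17) we use $2|X_k^{\alpha\beta}|\le\|u_k^{\alpha\beta}\|^2+\|u_k^{\beta\alpha}\|^2$, and $\kappa^k\le\kappa^2$ for $k\ge2$. This gives

$$
\langle\xi|\mathcal L|\xi\rangle\ge\sum_\alpha\Big\langle\xi_\alpha\Big|\,1-\sum_{\beta\sim\alpha}\big[\kappa^2+(\kappa-\kappa^2)\Pi_{\alpha\beta}\big]\Big|\xi_\alpha\Big\rangle , \tag{23}
$$

where $\beta$ runs over the neighbours of $\alpha$.

Group the six neighbours into three pairs $\beta,\beta'$ that are adjacent to each other. For such a pair,

$$
c=\langle e_{\alpha\beta}|e_{\alpha\beta'}\rangle=\frac{\kappa-\kappa^2}{1-\kappa^2}=\frac17 .
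$$

In the sector with $n\ge1$ bosons in the plane of these two modes, each projector selects one state. Writing one orthonormal basis of the plane in terms of the other, the modulus of the overlap of the two states is

$$
c^{\,n-2}\,\big|(n-1)(1-c^2)-c^2\big| .
$$

This equals $1/7$ for $n=1$ and $47/49$ for $n=2$, and is at most $2/7$ for $n\ge3$. Hence $\Pi_{\alpha\beta}+\Pi_{\alpha\beta'}\le1+47/49$.

Each pair thus subtracts at most $2\kappa-2(\kappa-\kappa^2)/49$ in (23). A pair with a missing member subtracts at most $\kappa$, which is less. Summing over the three pairs,

$$
\mathcal L\ge1-6\kappa+\frac{6(\kappa-\kappa^2)}{49}=\frac5{294}. \qquad ∎
$$

## VI. Conclusions

We have turned the overlap criterion of Ref. [2] into a theorem for arbitrary orbitals. For $\lambda<2-\sigma$ the permanent is a gapped insulator. For $\lambda>2+\sigma$, under either spectral condition of Theorem 2, it contains a coherent droplet of at least of order $1/s$ bosons. When the overlaps are of order $1/N$, the window between the two regimes closes and the droplet is macroscopic.

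Theorem 2 does not give long-range order on an infinite lattice at fixed $s$. That requires further assumptions on the geometry, as in Refs. [5,6]. We have also not determined the largest constant $\lambda_*$ such that every bound $\lambda\le\lambda_0<\lambda_*$ keeps $\|C\|$ bounded for all orbitals. Equation (4) and the Corollary show that $3/2\le\lambda_*\le2$.

## Appendix: Derivation of the two-orbital identities

Fix $\alpha\ne\beta$. Write $\omega=\Omega_{\alpha\beta}=\langle\psi_\beta|\psi_\alpha\rangle$, $\kappa=|\omega|$, $r=\sqrt{1-\kappa^2}$ and $X_k=X_k^{\alpha\beta}$. The two modes are

$$
e_{\alpha\beta}=\frac{\psi_\beta-\omega^*\psi_\alpha}{r},\qquad e_{\beta\alpha}=\frac{\psi_\alpha-\omega\,\psi_\beta}{r}.
$$

They satisfy

$$
\langle e_{\alpha\beta}|e_{\beta\alpha}\rangle=-\omega,\qquad\langle\psi_\beta|e_{\alpha\beta}\rangle=\langle\psi_\alpha|e_{\beta\alpha}\rangle=r .
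$$

Consequently $\langle k;e_{\alpha\beta}|l;e_{\beta\alpha}\rangle=\delta_{kl}(-\omega)^k$, which is (13).

Next, $a_\beta|k;e_{\alpha\beta}\rangle=r\sqrt k\,|k-1;e_{\alpha\beta}\rangle$, and likewise with $\alpha$ and $\beta$ exchanged. Commuting $a_\alpha$ past $a_\beta^\dagger$ gives

$$
\langle\eta_\alpha|\eta_\beta\rangle=\omega^*\langle\xi_\alpha|\xi_\beta\rangle+\langle a_\beta\xi_\alpha|a_\alpha\xi_\beta\rangle
=\omega^*\sum_{k\ge0}(-\omega)^kX_k+r^2\sum_{k\ge1}k(-\omega)^{k-1}X_k .
$$

Multiplying by $\omega$ and adding (13), we find

$$
\langle\xi_\alpha|\xi_\beta\rangle+\omega\langle\eta_\alpha|\eta_\beta\rangle=\sum_{k\ge0}(-\omega)^kc_kX_k,\qquad 
c_k=2\kappa^2-(k-1)(1-\kappa^2).
$$

The term $k=0$ is $(1+\kappa^2)X_0$, and $R_{\alpha\beta}$ is the sum of the others. We bound their coefficients in two cases.

If $k\ge1$ and $c_k\ge0$, then $c_k\le2\kappa^2$, so $\kappa^kc_k\le2\kappa^3$. This includes $k=1$.

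If $c_k<0$, then $k\ge2$. The inequality of arithmetic and geometric means gives $(k-1)\kappa^{k-2}\le\sum_{j=0}^{k-2}\kappa^{2j}$, and hence

$$
\kappa^k|c_k|\le\kappa^2(1-\kappa^2)(k-1)\kappa^{k-2}\le\kappa^2\big(1-\kappa^{2k-2}\big)\le\kappa^2 .
$$

In both cases $\kappa^k|c_k|\le\kappa^2\max(1,2\kappa)$. Finally, $\sum_k|X_k|\le\|\xi_\alpha\|\|\xi_\beta\|$ by the Cauchy–Schwarz inequality. This proves (14).
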